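\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Flat extensions and the stable classification\\
of symplectic manifolds of Albanese type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to symplectomorphism the geometrically bounded manifolds
$M\times\R^{2k}$, for $k$ large and $M$ a closed symplectic manifold of
Albanese type. This class contains all K\"ahler manifolds with finite Albanese
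map and all symplectically aspherical manifolds with abelian fundamental group.
The homotopy type, the class of the form and the stable complex tangent bundle
are a complete set of invariants. This gives a non-exact counterpart of the
stable equivalence theorem of Eliashberg and Gromov for convex manifolds. As
applications, every symplectic form on $T^4$ becomes linear after
multiplication by $\R^{10}$, and Euclidean factors cannot be cancelled from
closed symplectic manifolds.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Gromov--Witten invariants of noncompact geometrically bounded symplectic
manifolds were constructed by G.~Lu in [Lu]. He proved that they are constant
along \emph{weak deformations}, that is, smooth paths of symplectic forms with
uniform geometric bounds. A nonzero invariant in a nonzero homology class
therefore prevents a weak deformation to an exact form. This leads to the
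opposite question. When the obstruction from holomorphic curves is absent, is
the symplectic manifold determined by its topology?

For exact convex manifolds there is a stable answer. Mazur [Ma] proved that
tangentially homotopy equivalent closed manifolds become diffeomorphic after
multiplication by a Euclidean space. Eliashberg and Gromov [EG] proved the
analogue for convex symplectic manifolds and the factor $\R^4$; see
Eliashberg--Ogawa--Yoshiyasu [EOY] for a refinement and Courte [Co] for a related
result on symplectizations. The proofs in [EG, EOY] use the Liouville flow to
shrink a compact set into a thin neighborhood of a submanifold, where the
$h$-principle applies.

The simplest non-exact geometrically bounded manifolds are the products
$$X=M\times\R^{2k}$$
of a closed symplectic manifold $(M,\omega)$ with standard Euclidean space. They
have no Liouville flow. Moreover, holomorphic spheres in $M$ survive in $X$,
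where they can bound the size of embedded balls, as they do for $M=S^2$ [Gr1].
So some hypothesis on $M$ is needed. As far as we know, no classification of
these products has been available, even when $M$ is a torus with an arbitrary
symplectic form. In this paper we give one under the following hypothesis.

All closed manifolds are assumed connected and of positive dimension. Let
$D(M)\subset H^2(M;\R)$ be the image of the cup product
$\Lambda^2H^1(M;\R)\to H^2(M;\R)$. Its elements are called \emph{decomposable}.

\begin{definition}\label{def:alb}
A closed symplectic manifold $(M,\omega)$ is \emph{of Albanese type} if there is
a smooth family of symplectic forms $(\sigma_\delta)_{\delta\in[0,1]}$ on $M$
with
$$\sigma_1=\omega,\qquad [\sigma_\delta]-\delta[\omega]\in D(M)
\quad\text{for all }\delta\in[0,1].$$
\end{definition}

There are two main sources of examples.
\begin{itemize}
\item[(a)] If $[\omega]$ is decomposable, take $\sigma_\delta=\omega$. This
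covers every symplectic form on a torus or on a product of surfaces of positive
genus, and all closed symplectic submanifolds of such manifolds. It also covers
every $(M,\omega)$ for which $\omega$ vanishes on $\pi_2(M)$ and $\pi_1(M)$ is
abelian, since $[\omega]$ is then pulled back from $K(\pi_1(M),1)$.
\item[(b)] If $\omega$ tames the same almost complex structure as a symplectic
form $\omega_0$ with decomposable class, take
$\sigma_\delta=\delta\omega+(1-\delta)\omega_0$. This covers every K\"ahler form
on a compact K\"ahler manifold with finite Albanese map. Indeed, the pull-back
of a K\"ahler class of the Albanese torus is decomposable, and it is a K\"ahler
class by [DP].
\end{itemize}

A \emph{formal equivalence} from $(M,\omega)$ to $(M',\omega')$ is a smooth
homotopy equivalence $f:M\to M'$ such that $f^*[\omega']=[\omega]$ and $f^*TM'$
is stably isomorphic to $TM$ as a complex vector bundle. Our main result is the
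following.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ and $(M',\omega')$ be closed symplectic $2n$-manifolds of
Albanese type. Put $b=b_1(M)$ and let $k\ge 4b+n+1$. Then $M\times\R^{2k}$ and
$M'\times\R^{2k}$ are symplectomorphic if and only if there is a formal
equivalence $f:M\to M'$. In that case the symplectomorphism can be chosen
homotopic to $f\times\id$.

If $[\omega]$ is decomposable, the same holds for all $k\ge b/2+n+1$.
\end{theorem}

We do not assume that $M$ and $M'$ are diffeomorphic, or that $\omega$ and
$\omega'$ are deformation equivalent. The theorem settles the stable version of
the uniqueness problem for symplectic tori.

\begin{corollary}\label{cor:tori}
\begin{itemize}
\item[(i)] For every symplectic form $\omega$ on $T^4$, the product
$(T^4,\omega)\times\R^{10}$ is symplectomorphic to
$(T^4,\omega_{\rm lin})\times\R^{10}$, where $\omega_{\rm lin}$ is the linear
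form cohomologous to $\omega$.
\item[(ii)] If a closed symplectic manifold is homotopy equivalent to $T^{2n}$
and has vanishing Chern classes, then its product with $\R^{4n+2}$ is
symplectomorphic to the product of a linear symplectic torus with $\R^{4n+2}$.
\item[(iii)] Two symplectic $4$-manifolds of Albanese type become
symplectomorphic after multiplication by some $\R^{2k}$ if and only if they are
related by a homotopy equivalence preserving $[\omega]$ and $c_1$.
\end{itemize}
\end{corollary}

For recent work on non-uniqueness up to isotopy on $T^4$ itself, see [T4]. The
Euclidean factor in Theorem \ref{thm:main} cannot be omitted.

\begin{theorem}\label{thm:cancel}
There is a closed $6$-manifold $M$ with two cohomologous symplectic forms
$\omega,\omega'$ such that $(M,\omega)$ and $(M,\omega')$ are not
symplectomorphic, while $(M,\omega)\times\R^{16}$ and $(M,\omega')\times\R^{16}$
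are.
\end{theorem}

The next statement relates our hypothesis to the obstruction in [Lu].

\begin{proposition}\label{prop:exact}
Let $(M,\omega)$ be of Albanese type and $k\ge b_1(M)$. Then $M\times\R^{2k}$ can
be weakly deformed to an exact geometrically bounded manifold, and it contains
symplectic balls of every size.
\end{proposition}

Thus the invariants of [Lu] vanish on these products in all nonzero classes.
Theorem \ref{thm:main} shows that, for $k$ large, no invariant of any other kind
can distinguish formally equivalent ones.

The proof rests on a substitute for the Liouville flow. Closed $1$-forms on $M$
define a flat connection on $M\times\R^{2k}$ whose holonomy consists of
translations. Such a connection shifts the cohomology class of the total
symplectic form by a decomposable class. The shift can be compensated by
enlarging the form on the base, and the resulting Moser flow is complete. Hence
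one and the same manifold $X$ is a flat bundle over arbitrarily large copies of
$M$. A thin tubular neighborhood supplied by Gromov's $h$-principle grows with
the base, and eventually accommodates any given compact part of $X$. We finish
with Mazur's telescope, as in [EG, EOY]. The prototype of the enlargement is
Polterovich's observation that $T^2\times\R^2$ contains arbitrarily large balls;
see [Sc] for an account and Guth [Gu] for a well-known application.

We expect Theorem \ref{thm:main} to hold whenever $M$ and $M'$ have tame almost
complex structures without holomorphic spheres. \emph{We do not prove this.} In
particular, a manifold with $b_1=0$ is never of Albanese type, so the theorem
says nothing about it. In \S5.3 we show by a different argument that at least
the large balls exist for all K\"ahler manifolds of nonpositive curvature.

Section 2 introduces flat extensions and proves Proposition \ref{prop:exact}.
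Section 3 puts the $h$-principle and the telescope into the form we need.
Theorem \ref{thm:main} is proved in Section 4, and the applications are in
Section 5.

\section{Flat extensions of symplectic manifolds}

\subsection{Definition and simple properties}

Let $(L,\omega_L)$ be a symplectic vector space with variable $w$, and let
$\theta$ be a closed $L$-valued $1$-form on a symplectic manifold
$Y=(Y,\sigma)$. Define $2$-forms on $Y\times L$ and on $Y$ by
$$\Omega_\theta=(dw+\theta)^*\omega_L,\qquad \kappa(\theta)=\theta^*\omega_L .$$
For instance, if $L=\R^2$ and $\theta=(\alpha,\beta)$, then
$\Omega_\theta=(du+\alpha)\wedge(dv+\beta)$ and
$\kappa(\theta)=\alpha\wedge\beta$. In general $\Omega_0$ is the standard form on
$L$, and
\begin{equation}\label{eq:expand}
\Omega_\theta=\Omega_0+d\bigl(\omega_L(w,\theta)\bigr)+\kappa(\theta).
\end{equation}
The \emph{flat extension} of $Y$ by $\theta$ is
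$$Y[\theta]=(Y\times L,\ \sigma+\Omega_\theta).$$
It is a symplectic manifold, whose tangent bundle is identified with the
symplectic sum $TY\oplus L$ by $(v,\xi)\mapsto(v,\xi+\theta(v))$. By
(\ref{eq:expand}) its symplectic class is $[\sigma]+[\kappa(\theta)]$. Clearly
$Y[0]=Y\times L$, $Y[\theta\oplus\nu]=(Y[\nu])[\theta]$ and
$\kappa(\theta\oplus\nu)=\kappa(\theta)+\kappa(\nu)$.

The construction is functorial. Let $Y$ be connected, let $g:Y\to Y'$ be a
symplectic embedding, and let $\theta'$ be a closed $L$-valued form on $Y'$ with
$g^*[\theta']=[\theta]$. Write $g^*\theta'-\theta=dh$ and put
\begin{equation}\label{eq:functor}
g[\theta]:Y[\theta]\to Y'[\theta'],\qquad (y,w)\mapsto(g(y),\,w-h(y)).
\end{equation}
This map pulls $dw+\theta'$ back to $dw+\theta$. So it is a symplectic
embedding, and its differential is $dg\oplus\id_L$. The function $h$ is unique
up to a constant, so $g[\theta]$ is unique up to a translation of $L$.
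Translations are symplectically isotopic to the identity, and we ignore this
ambiguity. The assignment $g\mapsto g[\theta]$ respects compositions and smooth
families.

\subsection{Moser's theorem for flat extensions}

\begin{lemma}\label{lem:moser}
Let $M$ be closed. For $t$ in an interval containing $0$, let $\sigma_t$ be
symplectic forms and $\theta_t$ closed $L$-valued $1$-forms on $M$, depending
smoothly on $t$. Suppose that $[\sigma_t+\kappa(\theta_t)]$ is constant. Then
there is an isotopy $\psi_t$ of $M\times L$ with $\psi_0=\id$ and
$$\psi_t^*(\sigma_t+\Omega_{\theta_t})=\sigma_0+\Omega_{\theta_0}.$$
It depends smoothly on any further parameters.
\end{lemma}

\begin{proof}
By Hodge theory there is a smooth family of $1$-forms $\xi_t$ on $M$ with
$d\xi_t=\partial_t(\sigma_t+\kappa(\theta_t))$. By (\ref{eq:expand}),
$$\partial_t(\sigma_t+\Omega_{\theta_t})=d\eta_t,\qquad
\eta_t=\xi_t+\omega_L(w,\partial_t\theta_t).$$
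The form $\eta_t$ has no $dw$ component. Define $v_t(x,w)\in T_xM$ by
$\iota_{v_t}\sigma_t=-\eta_t$, and put $Z_t=(v_t,-\theta_t(v_t))$. Since
$(dw+\theta_t)(Z_t)=0$, we have
$\iota_{Z_t}(\sigma_t+\Omega_{\theta_t})=-\eta_t$. On compact intervals of $t$
we have $|Z_t|\le C(1+|w|)$. Hence the flow of $Z_t$ is complete, and it is the
required isotopy.
\end{proof}

\subsection{Charts}

Let $(M,\omega)$ be of Albanese type. Fix a family $\sigma_\delta$ as in
Definition \ref{def:alb} and write $M_\delta=(M,\sigma_\delta)$. Let
$\Omega_X$ be the product form on $X=M\times\R^{2k}$.

\begin{definition}
A \emph{chart} $(U,\theta,Q)$ of $X$ consists of a symplectic splitting
$\R^{2k}=U\oplus U^\perp$, a smooth family of closed $U$-valued $1$-forms
$(\theta_\delta)_{\delta\in[0,1]}$ on $M$, and a smooth family of
diffeomorphisms
$$Q_\delta=q_\delta\times(\sqrt\delta\cdot\id_{U^\perp}):
X\longrightarrow M_\delta[\theta_\delta]\times U^\perp,\qquad\delta\in(0,1].$$
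We require that $q_\delta:M\times U\to M\times U$ is homotopic to the identity,
and that $Q_\delta$ pulls the symplectic form back to $\delta\,\Omega_X$.
\end{definition}

The forms $\sigma_\delta$ and $\theta_\delta$ are smooth up to $\delta=0$,
whereas $Q_\delta$ is only defined for $\delta>0$. Any chart satisfies
\begin{equation}\label{eq:class}
[\sigma_\delta]+[\kappa(\theta_\delta)]=\delta[\omega].
\end{equation}

\begin{lemma}\label{lem:chart}
\begin{itemize}
\item[(i)] Every smooth path in $D(M)$ equals $[\kappa(\theta_\delta)]$ for a
smooth family of closed $1$-forms $\theta_\delta$ with values in $\R^{2b}$, where
$b=b_1(M)$.
\item[(ii)] Every smooth family of closed $U$-valued forms $\theta_\delta$
satisfying {\rm(\ref{eq:class})} belongs to a chart.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose closed forms $\alpha_1,\dots,\alpha_b$ representing a basis of
$H^1(M;\R)$. Using a linear section of $\Lambda^2H^1\to D(M)$, write the path as
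$\sum_{j,l}c_{jl}(\delta)[\alpha_j\wedge\alpha_l]$ with smooth coefficients. Take
$\theta_\delta=\bigoplus_j(\alpha_j,\sum_lc_{jl}(\delta)\alpha_l)$.

(ii) The dilation $w\mapsto\sqrt\delta\,w$ of $U$ pulls
$\sigma_\delta+\Omega_{\theta_\delta}$ back to
$$\delta\,\bigl(\delta^{-1}\sigma_\delta+\Omega_{\theta_\delta/\sqrt\delta}\bigr).$$
By (\ref{eq:class}), the form in parentheses has class $[\omega]$ for every
$\delta\in(0,1]$. For $\delta=1$ it is $\omega+\Omega_{\theta_1}$, and
$\kappa(\theta_1)$ is exact. Apply Lemma \ref{lem:moser} first to the family
$(\omega,t\theta_1)$, $t\in[0,1]$, and then to the family
$(\delta^{-1}\sigma_\delta,\theta_\delta/\sqrt\delta)$ as $\delta$ decreases from
$1$. Composing with the dilation gives $q_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
By Lemma \ref{lem:chart} there is a chart with $U=\R^{2k}$. Follow the path
$\omega+\Omega_{t\theta_1}$ for $t\in[0,1]$, and then the path
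$\sigma_\delta+\Omega_{\theta_\delta}$ as $\delta$ goes from $1$ to $0$. After
reparametrization this is a smooth path of translation invariant symplectic forms
on $X$. It descends to the closed manifold $M\times T^{2k}$. Choose a path of
compatible almost complex structures there and lift it to $X$. The corresponding
metrics are uniformly equivalent and have uniform bounds on curvature and
injectivity radius, so we have a weak deformation. By (\ref{eq:class}), the last
form is exact on $X$.

By compactness there is $\rho>0$ such that every $M_\delta$ contains a Darboux
ball $B^{2n}(\rho)$ of radius $\rho$. Over this ball $\theta_\delta$ is exact. So
by (\ref{eq:functor}), $M_\delta[\theta_\delta]$ contains
$B^{2n}(\rho)\times\R^{2k}$. Applying $Q_\delta^{-1}$ shows that $X$ contains
$B^{2n}(\rho/\sqrt\delta)\times\R^{2k}$ for every $\delta\in(0,1]$.
\end{proof}

\section{Embeddings of compact pieces}

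\subsection{Tubes}

We use the following theorem of Gromov; see [Gr2, \S3.4.2] and
[EM, Theorem 12.1.1, with its parametric version]. Let $(M,\sigma)$ be a closed
symplectic manifold and $(Y,\tau)$ a symplectic manifold with
$\dim Y\ge\dim M+4$. A \emph{formal symplectic embedding} is a smooth embedding
$h:M\to Y$ with $h^*[\tau]=[\sigma]$, together with a homotopy of fiberwise
injective bundle maps from $dh$ to a symplectic one. \emph{Every formal
symplectic embedding is homotopic through formal ones to a genuine symplectic
embedding. Every path of formal symplectic embeddings with genuine ends is
homotopic, relative to its ends, to a path of genuine ones.}

In this subsection $M$ is closed of dimension $2n$, $E$ is a symplectic vector
space with $\dim E\ge2n+2$, and $Y$ is a manifold of dimension $2n+\dim E$. Let
$\sigma_\delta$ and $\tau_\delta$, $\delta\in[0,1]$, be smooth families of
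symplectic forms on $M$ and $Y$. Denote by $B_E(\varepsilon)$ the closed ball of
radius $\varepsilon$ in $E$.

A \emph{framed map} is a pair $(f,F)$, where $f:M\to Y$ satisfies
$f^*[\tau_\delta]=[\sigma_\delta]$ for all $\delta$, and
$$F:(TM,\sigma_0)\oplus E\longrightarrow f^*(TY,\tau_0)$$
is a symplectic bundle isomorphism. A \emph{tube} is a smooth family of
symplectic embeddings
$$g_\delta:(M,\sigma_\delta)\times B_E(\varepsilon)\longrightarrow(Y,\tau_\delta),
\qquad 0\le\delta\le\delta_0,$$
for some $\varepsilon,\delta_0>0$, with $g_0^*[\tau_\delta]=[\sigma_\delta]$ for
all $\delta\in[0,1]$. We allow $\varepsilon$ and $\delta_0$ to be decreased at
will. The $1$-jet of $g_0$ along $M\times0$ is a framed map.

\begin{lemma}\label{lem:tube}
\begin{itemize}
\item[(i)] Every framed map is homotopic to the framed map of a tube.
\item[(ii)] Two tubes with homotopic framed maps are joined by a smooth path of
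tubes.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} Since $\dim Y\ge4n+2$, a generic map $M\to Y$ is an embedding, and
a generic path of maps consists of embeddings. The space of injective linear maps
$\R^{2n}\to\R^{\dim Y}$ is $(2n+1)$-connected. So there is no obstruction to
joining $df$ to $F|_{TM}$ through injective bundle maps. The same holds for a
path of framed maps, relative to its ends.

Now apply Gromov's theorem for $\sigma_0$ and $\tau_0$. Carry along the
trivialization of the symplectic orthogonal complement of $F(TM)$. In case (i) we
obtain a homotopic framed map $(h,F)$ in which $h$ is an embedding and
$F|_{TM}=dh$. In case (ii) we obtain a path $(h_t,F_t)$ of such framed maps,
joining those of the two tubes.

\emph{Step 2.} Choose smooth embeddings $G_{\delta,t}:M\times B_E(\varepsilon)\to
Y$, for small $\delta$ and $\varepsilon$, such that $G_{0,t}$ has $1$-jet
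$(h_t,F_t)$ along $M\times0$. In case (i) there is no parameter $t$. In case (ii)
we require that $G_{\delta,0}$ and $G_{\delta,1}$ are the given tubes. The form
$$\zeta=G_{\delta,t}^*\tau_\delta-(\sigma_\delta+\Omega_0)$$
is exact. For $\delta=0$ it vanishes at all points of $M\times0$.

Let $P\zeta$ be the sum of the radial homotopy operator in $E$ applied to
$\zeta$ and the pull-back of the Hodge primitive of $\zeta|_{M\times0}$. Then $P$
is linear and $dP\zeta=\zeta$. For $\delta=0$ the form $P\zeta$ vanishes to
second order along $M\times0$. Hence, after decreasing $\varepsilon$ and
$\delta_0$ uniformly in $t$, the forms $\sigma_\delta+\Omega_0+s\zeta$,
$s\in[0,1]$, are nondegenerate near $M\times B_E(\varepsilon)$, and the Moser flow
defined by $P\zeta$ exists on $M\times B_E(\varepsilon)$ up to time one.
Composing $G_{\delta,t}$ with the time-one map gives tubes. This correction does
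not change the $1$-jet at $\delta=0$, and it is the identity whenever $\zeta=0$.
Both claims follow.
\end{proof}

\subsection{Coherent classes and the telescope}

Let $X=M\times\R^{2k}$ and $X'=M'\times\R^{2k}$, where $M$ and $M'$ are closed
symplectic manifolds of the same dimension. Let $K_R\subset X$ and
$K'_R\subset X'$ be the products of $M$ and $M'$ with the closed ball of radius
$R$.

A \emph{coherent class} $a:X\to X'$ assigns to every $R>0$ a symplectic isotopy
class $a_R$ of symplectic embeddings $K_R\to X'$, compatibly with restriction.
Coherent classes can be composed. Namely, take $j\in a_R$ and $j'\in a'_{R'}$
with $j(K_R)\subset K'_{R'}$, and form $j'\circ j$. Its class is independent of
the choices, because an isotopy of $K_R$ stays in a compact set. Composition is
associative, and the inclusions $K_R\subset X$ give identity elements.

The following lemma is Mazur's trick; compare [EG, EOY].

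\begin{lemma}\label{lem:mazur}
If a coherent class $a:X\to X'$ has a two-sided inverse, then there is a
symplectomorphism $X\to X'$ whose restriction to each $K_R$ lies in $a_R$.
\end{lemma}

\begin{proof}
We first show that a symplectic isotopy $j_t:K_R\to X$ starting at the inclusion
extends to a symplectic isotopy of $X$. Its velocity is dual to a closed $1$-form
$\gamma_t$ on $j_t(K_R)$. Since $j_t$ is a homotopy equivalence, we can write
$\gamma_t={\rm pr}_M^*\beta_t+dH_t$ with $\beta_t$ closed on $M$. Extend $H_t$ to
$X$ with compact support. Outside a compact set, the vector field dual to
${\rm pr}_M^*\beta_t+dH_t$ is tangent to the slices $M\times\{w\}$. So it is
complete, and its flow extends $j_t$.

Let $a'$ be the inverse of $a$. Choose $j_1\in a_{R_1}$, and then
$j_1'\in a'_{R_1'}$ with $j_1(K_{R_1})\subset K'_{R_1'}$. The map $j_1'j_1$ is
isotopic to the inclusion. By the first paragraph we can compose $j_1'$ with a
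symplectomorphism of $X$, symplectically isotopic to the identity, so that
$j_1'j_1$ equals the inclusion. In the same way choose $j_2\in a_{R_2}$ such that
$j_2j_1'$ is the inclusion. Continue, with $R_i,R_i'\to\infty$. Then
$$j_{i+1}|_{K_{R_i}}=j_{i+1}j_i'j_i=j_i,$$
and likewise $j_{i+1}'$ extends $j_i'$. The two limits are mutually inverse
symplectomorphisms.
\end{proof}

\section{The classification}

In this section $(M,\omega)$ and $(M',\omega')$ are $2n$-dimensional and of
Albanese type, with fixed families $\sigma_\delta$ and $\sigma'_\delta$. We often
omit the subscript $\delta$ from families of $1$-forms.

\subsection{Coherent classes defined by tubes}

\begin{definition}
Let $\R^{2k}=U\oplus W\oplus V$ be a symplectic splitting with
$\dim(W\oplus V)\ge2n+2$. A \emph{presentation} from $X$ to $X'$ of type
$(U,W,V)$ consists of
\begin{itemize}
\item a chart $(U,\theta,Q)$ of $X$;
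\item a chart $(U\oplus W,\theta'\oplus\nu',Q')$ of $X'$;
\item a homotopy equivalence $f:M\to M'$ with $f^*[\omega']=[\omega]$ and
$f^*[\theta'_\delta]=[\theta_\delta]$ for all $\delta$;
\item a tube
$g_\delta:M_\delta\times B_{W\oplus V}(\varepsilon)\to M'_\delta[\nu']\times V$
whose underlying map $M\to M'$ is homotopic to $f$.
\end{itemize}
\end{definition}

The cohomological condition on the tube follows from the first three items.
Indeed, (\ref{eq:class}) for the two charts gives
\begin{equation}\label{eq:match}
f^*\bigl([\sigma'_\delta]+[\kappa(\nu'_\delta)]\bigr)
=\delta[\omega]-[\kappa(\theta_\delta)]=[\sigma_\delta].
\end{equation}
The flat extension of $g_\delta$ is a symplectic embedding
$$g_\delta[\theta]:M_\delta[\theta]\times B_{W\oplus V}(\varepsilon)
\longrightarrow M'_\delta[\theta'\oplus\nu']\times V .$$
The maps $Q_\delta$ and $Q'_\delta$ rescale the symplectic forms by the same
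factor. Therefore, for $0<\delta\le\delta_0$,
\begin{equation}\label{eq:j}
j_\delta=(Q'_\delta)^{-1}\circ g_\delta[\theta]\circ Q_\delta:\
M\times U\times B_{W\oplus V}(\varepsilon/\sqrt\delta)\longrightarrow X'
\end{equation}
is a symplectic embedding of a subset of $X$.

The domains in (\ref{eq:j}) increase as $\delta$ decreases, and they exhaust
$X$. Since $j_\delta$ depends smoothly on $\delta$, the isotopy class of
$j_\delta|_{K_R}$ is the same for all small $\delta$. So a presentation defines a
coherent class $a:X\to X'$. The embeddings in this class are homotopic to
$f\times\id$. A path of tubes gives an isotopy of $j_\delta|_{K_R}$ for small
$\delta$. Hence, by Lemma \ref{lem:tube}(ii), $a$ depends on the tube only
through the homotopy class of its framed map.

\subsection{Left inverses}

\begin{proposition}\label{prop:left}
Let $a:X\to X'$ be defined by a presentation of type $(U,W,V)$ with
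$$\dim V\ge\max(2n+2,\dim W).$$
Choose a symplectic splitting $V=\overline W\oplus V_1$ with
$\dim\overline W=\dim W$. Then there is a coherent class $a':X'\to X$, defined by
a presentation of type $(U\oplus W,\overline W,V_1)$, such that $a'\circ a=\id$.
\end{proposition}

\begin{proof}
\emph{Step 1. The charts.} On $X'$ we keep the chart
$(U\oplus W,\theta'\oplus\nu',Q')$. On $X$ we need a larger one. Put
$\nu=f^*\nu'$. Let $\bar\nu$ be the composition of $\nu$ with an anti-symplectic
linear isomorphism $W\to\overline W$. Then $\kappa(\nu\oplus\bar\nu)=0$. Apply
Lemma \ref{lem:moser} to $(\sigma_\delta,t(\nu\oplus\bar\nu))$, $t\in[0,1]$, with
$\delta$ as a parameter, and take the product with $\id_{V_1}$. We obtain
symplectomorphisms
$$S_\delta:M_\delta\times(W\oplus V)\longrightarrow
M_\delta[\nu\oplus\bar\nu]\times V_1 .$$
They are smooth in $\delta\in[0,1]$, including $\delta=0$, and are isotopic to
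the identity. The maps
$$Q^+_\delta=S_\delta[\theta]\circ Q_\delta:X\longrightarrow
M_\delta[\theta\oplus\nu\oplus\bar\nu]\times V_1$$
define a chart $(U\oplus W\oplus\overline W,\theta\oplus\nu\oplus\bar\nu,Q^+)$ of
$X$. If $f'$ is a homotopy inverse of $f$, then $f'^*[\omega]=[\omega']$ and
$f'^*[\theta\oplus\nu]=[\theta'\oplus\nu']$. So $Q'$, $Q^+$ and $f'$ are the first
three items of a presentation from $X'$ to $X$.

\emph{Step 2. The tube.} We need a tube
$$g'_\delta:M'_\delta\times B_V(\varepsilon')\longrightarrow
M_\delta[\bar\nu]\times V_1$$
over $f'$. It is determined up to isotopy by a symplectic isomorphism
$$F':TM'\oplus V\longrightarrow f'^*(TM\oplus\overline W\oplus V_1).$$
We choose $F'$ so that the framed map obtained by composing those of $g$, of
$g'[\nu]$ and of $S^{-1}$ is homotopic to the framed map of the inclusion
$M\subset M\times(W\oplus V)$.

To see that this is possible, recall that the differential of $g'[\nu]$ is
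$dg'\oplus\id_W$. Since $f$ is a homotopy equivalence, there is an isomorphism
$$F'':TM'\oplus V\oplus W\longrightarrow
f'^*(TM\oplus\overline W\oplus V_1)\oplus W$$
which makes the composite homotopic to the framed map of the inclusion. The
bundle $TM'\oplus V$ has complex rank $N\ge2n+1$, and the inclusions
${\rm U}(N)\to{\rm U}(N+l)$ are $2N$-connected. Hence $F''$ is homotopic to
$F'\oplus\id_W$ for some $F'$.

Since $\dim V\ge2n+2$, Lemma \ref{lem:tube}(i) gives a tube $g'$ in the class of
$(f',F')$. Let $a'$ be the resulting coherent class, and let $j'_\delta$ be its
embeddings (\ref{eq:j}).

\emph{Step 3. The composition.} Apply Lemma \ref{lem:tube}(i) with the target
$M'_\delta[\nu']\times{\rm Int}\,B_V(\varepsilon')$. It gives a tube with image in
this open set whose framed map is homotopic to that of $g$. Replacing $g$ by this
tube does not change $a$. Now
$$e_\delta=S_\delta^{-1}\circ g'_\delta[\nu]\circ g_\delta:\
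M_\delta\times B_{W\oplus V}(\varepsilon)\longrightarrow
M_\delta\times(W\oplus V)$$
is defined, and it is a tube. By Step 2 and Lemma \ref{lem:tube}(ii), it is
joined to the inclusion by a path of tubes $e_{\delta,t}$.

Fix $R$ and take $\delta>0$ small. The compact set $j_\delta(K_R)$ lies in the
domain of $j'_\delta$, and hence in the domain of $j'_{\delta'}$ for all
$\delta'\le\delta$. So $j'_\delta\circ j_\delta|_{K_R}$ represents
$(a'\circ a)_R$. By the functoriality of flat extensions,
$$j'_\delta\circ j_\delta
=(Q^+_\delta)^{-1}\circ g'_\delta[\theta\oplus\nu]\circ g_\delta[\theta]\circ
Q_\delta=Q_\delta^{-1}\circ e_\delta[\theta]\circ Q_\delta .$$
The maps $Q_\delta^{-1}\circ e_{\delta,t}[\theta]\circ Q_\delta$ are defined on
$K_R$ for small $\delta$. They give a symplectic isotopy from this embedding to
the inclusion. Thus $a'\circ a=\id$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

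A symplectomorphism $X\to X'$ induces a formal equivalence $M\to M'$. Conversely,
let $f$ be a formal equivalence, and use it to identify the cohomology rings of
$M$ and $M'$.

Take a splitting $\R^{2k}=U\oplus W\oplus V$ with $\dim U=\dim W=2b$. By Lemma
\ref{lem:chart}(i) there is a $U$-valued family $\theta_\delta$ on $M$ satisfying
(\ref{eq:class}). Let $\theta'_\delta$ be a smooth family of closed forms on $M'$
in the same cohomology classes. The classes $[\sigma_\delta]-[\sigma'_\delta]$
are decomposable. So there is a $W$-valued family $\nu'_\delta$ on $M'$ with
$$[\kappa(\nu'_\delta)]=[\sigma_\delta]-[\sigma'_\delta].$$
Then $\theta'\oplus\nu'$ satisfies (\ref{eq:class}) on $M'$, and Lemma
\ref{lem:chart}(ii) provides charts $Q$ and $Q'$.

The forms $\sigma_0$ and $\sigma_0'$ are joined to $\omega$ and $\omega'$ through
symplectic forms. Hence $(TM,\sigma_0)\oplus W\oplus V$ and
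$f^*(TM',\sigma_0')\oplus W\oplus V$ are stably isomorphic. Their complex rank
exceeds $n$, so they are isomorphic. By (\ref{eq:match}) and Lemma
\ref{lem:tube}(i) we obtain a presentation over $f$, and with it a coherent class
$a:X\to X'$.

The assumption $k\ge4b+n+1$ gives
\begin{equation}\label{eq:room}
\dim V\ge\dim W+\max(2n+2,\dim W).
\end{equation}
So Proposition \ref{prop:left} can be applied twice. It gives $a':X'\to X$ with
$a'\circ a=\id$, and then $a'':X\to X'$ with $a''\circ a'=\id$. It follows that
$a=a''\circ a'\circ a=a''$, so $a'$ is a two-sided inverse of $a$. Lemma
\ref{lem:mazur} yields a symplectomorphism $X\to X'$ homotopic to $f\times\id$.

Now suppose that $[\omega]$ is decomposable. Then so is $[\omega']$, and we take
$\sigma_\delta=\omega$ and $\sigma_\delta'=\omega'$. By the normal form of a
skew-symmetric tensor,
$$[\omega]=-\sum_{j=1}^r[\alpha_j\wedge\beta_j]$$
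for closed $1$-forms $\alpha_j,\beta_j$, with $2r\le b$. We can take $U=\R^{2r}$,
$\theta_\delta=\bigoplus_j(\alpha_j,(1-\delta)\beta_j)$ and $W=0$. Then
(\ref{eq:room}) holds as soon as $k\ge r+n+1$. \hfill$\Box$

\section{Applications}

\subsection{Tori and four-manifolds}

\begin{proof}[Proof of Corollary \ref{cor:tori}]
(ii) Under a homotopy equivalence with $T^{2n}$, the class $[\omega]$ corresponds
to a decomposable class with nonzero top power. Such a class is represented by a
linear symplectic form. The group $K^0(T^{2n})$ is torsion free, so a complex
bundle with vanishing Chern classes is stably trivial. Theorem \ref{thm:main}
applies with $b=2n$ and $k=2n+1$.

(i) By Taubes [Ta], the canonical class of $\omega$ is a Seiberg--Witten basic
class. The only basic class of $T^4$ is zero, so $c_1=0$. Also $c_2$ is the Euler
class, which vanishes. Apply the proof of (ii) to the identity map.

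(iii) A homotopy equivalence preserving $[\omega]$ preserves the orientation, and
therefore the Euler class $c_2$. Stable complex bundles over a $4$-dimensional
complex are classified by $c_1$ and $c_2$.
\end{proof}

\subsection{Failure of cancellation}

We use a symplectic mapping torus of a squared Dehn twist. The idea of
distinguishing mapping tori by flux is due to Seidel [Se2]. We need two facts
from [Se1].

First, the square $\tau_L^2$ of the Dehn twist along a Lagrangian $2$-sphere is
smoothly isotopic to the identity inside a tubular neighborhood of $L$. Second,
consider a compact exact symplectic $4$-manifold with contact type boundary and
$c_1=0$. Let $L_1,L_2,L_3$ be an $A_3$-configuration of Lagrangian spheres in it:
$L_1$ and $L_3$ are disjoint, and each meets $L_2$ transversally in one point.
Then, by [Se1, \S2],
\begin{equation}\label{eq:seidel}
HF(\tau_{L_2}^2(L_1),L_3;\Z/2)\ne0 .
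\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
\emph{Step 1. The two manifolds.} Let $A$ be an abelian threefold with a flat
K\"ahler form. Let $\Sigma\subset A$ be a smooth member of a sufficiently ample
linear system, with the restricted form $\omega_\Sigma$. The linear system has a
member whose only singularity is of type $A_3$. Its vanishing cycles give an
$A_3$-configuration $L_1,L_2,L_3$ in $\Sigma$. By the Lefschetz theorem
$\pi_1(\Sigma)=\Z^6$, and so $H^*(\Sigma;\Z)$ is torsion free. Let
$\phi=\tau_{L_2}^2$ be supported in a small open tubular neighborhood $N$ of
$L_2$. Put
$$M=\Sigma\times T^2,\qquad
M'=(\Sigma\times\R\times S^1)\big/\bigl((x,s,t)\sim(\phi(x),s+1,t)\bigr),$$
both with the form $\omega_\Sigma+ds\wedge dt$. The class of this form on $M$ is
decomposable, and $b_1(M)=8$.

\emph{Step 2. They are formally equivalent.} A smooth isotopy from $\phi$ to the
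identity inside $N$ gives a diffeomorphism $f:M\to M'$ which is the identity
outside a compact subset of $N\times T^2$. So the differences
$f^*[\omega']-[\omega]$ and $f^*c_1(M')-c_1(M)$ come from $H^2_c(N\times T^2)$.
This group is generated by the Thom class of $L_2\times T^2$, which takes the
value $\pm2$ on $L_2$. Both differences vanish on $L_2$, so both are zero.

The map $f$ also preserves $p_1=c_1^2-2c_2$ and the Euler class $c_3$. Since
$H^*(M;\Z)$ is torsion free, $f$ preserves all Chern classes, and these determine
the stable complex tangent bundle. By Theorem \ref{thm:main}, $M\times\R^{16}$
and $M'\times\R^{16}$ are symplectomorphic.

\emph{Step 3. A loop of symplectomorphisms.} Identify $\pi_1(M')$ with
$\pi_1(M)=\Z^6\oplus\Z e_s\oplus\Z e_t$ by $f$. The sixfold cup product of degree
one classes defines an element
$$\mu=\mu_\Sigma\wedge e_s\wedge e_t\in\Lambda^6H_1(M;\R).$$
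Here $\mu_\Sigma\in\Lambda^4\R^6$ is Poincar\'e dual in $A$ to an ample class,
which is a nondegenerate skew form. Hence $\gamma\wedge\mu=0$ exactly when
$\gamma$ lies in the span of $e_s$ and $e_t$. So every homotopy equivalence
$M\to M'$ preserves the subgroup $\Z e_s\oplus\Z e_t$.

Suppose that $M$ and $M'$ are symplectomorphic. Conjugating a suitable loop of
translations of $T^2$, we obtain a loop $(\rho_r)_{r\in[0,1]}$ of
symplectomorphisms of $M'$, based at the identity, whose orbits represent $e_s$.

\emph{Step 4. The contradiction.} The universal cover $\widetilde\Sigma$ is a
closed complex surface in $\C^3$ with the standard form. It has $c_1=0$, and it
is exhausted by the Liouville domains cut out by large balls. Let $\tilde\phi$ be
the lift of $\phi$ supported in the preimage of $N$. The configuration
$L_1\cup L_2\cup L_3$ is simply connected, so it lifts to a configuration
$\tilde L_1,\tilde L_2,\tilde L_3$, and
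$\tilde\phi(\tilde L_1)=\tau_{\tilde L_2}^2(\tilde L_1)$.

The cover of $M'$ corresponding to $\Z e_t$ is
$\widetilde\Sigma\times\R\times S^1=\widetilde\Sigma\times T^*S^1$. The loop
$\rho_r$ lifts to a path from the identity to the deck transformation
$(x,s,t)\mapsto(\tilde\phi(x),s+1,t)$. Composing it with the translations
$s\mapsto s-r$ gives a symplectic isotopy from the identity to
$\tilde\phi\times\id$. In particular we get a Lagrangian isotopy from
$\tilde L_1\times S^1$ to $\tilde\phi(\tilde L_1)\times S^1$, where $S^1$ is the
zero section.

Both ends are exact, and the first homology of these Lagrangians is generated by
$e_t$. So by further translations in $s$ we can make all Lagrangians in the
isotopy exact, without changing the ends. The isotopy lies in the product of a
Liouville domain in $\widetilde\Sigma$ with $T^*S^1$. Invariance of Floer
homology and the K\"unneth formula give
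$$HF(\tau^2_{\tilde L_2}(\tilde L_1),\tilde L_3;\Z/2)\otimes H^*(S^1;\Z/2)
\cong HF(\tilde L_1\times S^1,\tilde L_3\times S^1;\Z/2)=0 .$$
This contradicts (\ref{eq:seidel}). So $M$ and $M'$ are not symplectomorphic, and
the forms $\omega$ and $f^*\omega'$ on $M$ prove the theorem.
\end{proof}

\subsection{Manifolds of nonpositive curvature}

Flat extensions need closed $1$-forms. The following argument does not, and it
applies for example to fake projective planes, which have $b_1=0$. It gives
embeddings but no classification.

\begin{proposition}
Let $M$ be a closed K\"ahler manifold of real dimension $2n$ and nonpositive
sectional curvature. Then the standard $\R^{4n}$ embeds symplectically in
$M\times\R^{2n}$.
\end{proposition}

\begin{proof}
By McDuff [Mc], the universal cover $(\widetilde M,\omega)$ is symplectomorphic
to the standard $\R^{2n}$. So is $(\widetilde M,-\omega)$. Hence $M\times\R^{2n}$
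is symplectomorphic to the cover $(M,\omega)\times(\widetilde M,-\omega)$ of
$(M,\omega)\times(M,-\omega)$. The diagonal in the latter has a Weinstein
neighborhood $\{|p|<\varepsilon\}\subset T^*M$. Its preimage in the cover is
$\{|p|<\varepsilon\}\subset T^*\widetilde M$.

The exponential map $\R^{2n}\to\widetilde M$ at a point is a diffeomorphism with
$1$-Lipschitz inverse. So its cotangent lift embeds
$\{|p|<\varepsilon\}\subset T^*\R^{2n}$ in $\{|p|<\varepsilon\}\subset
T^*\widetilde M$. Interchanging positions and momenta identifies the former with
the cotangent bundle of an open $2n$-ball, which is symplectomorphic to
$\R^{4n}$.
\end{proof}

\end{document}
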